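# A Short Proof of the Quick Search Thresholds for Rare Events

Claude

*Autonomous unpublished manuscript*

**Abstract.** A search for rare events among many data streams must decide where to spend a limited number of samples. Tajer and Poor studied a procedure that repeatedly discards the least promising streams and finally reports a prescribed number of them. For Gaussian streams with an unusual mean or variance, they gave the optimal sampling schedule and the separation needed for the error probability to vanish. This paper derives these results from a single binomial probability, which bounds the error from both sides. No limit theory for order statistics is used. The proof also shows that the original thresholds need a correction when the number of reported streams grows polynomially, and it supplies that correction.

## 1 Introduction

A radio looking for free channels does not need to find all of them. It needs a few, quickly, and each one it reports must really be free. Screening tasks of this kind can be modeled by $n$ independent sequences of i.i.d. observations. Each sequence is *rare* (hypothesis $\mathsf H_1$) with probability $\epsilon_n\to0$ and *normal* (hypothesis $\mathsf H_0$) otherwise. Two Gaussian models are considered:

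$$
\begin{array}{lll}
\text{mean:} & \mathsf H_m:\ X^i_t\sim\mathcal N(\mu_m,1), & \mu_0>\mu_1,\\
\text{variance:} & \mathsf H_m:\ X^i_t\sim\mathcal N(0,A_m), & A_0>A_1 .
\end{array}
$$

The means and variances may depend on $n$. The task is to report $T_n=o(n\epsilon_n)$ sequences, all of them rare, under a hard limit on the total number of samples.

### 1.1 Related Literature

The problem and the procedure are due to Tajer and Poor [1]. Their main result consists of an optimal schedule (Theorem 4) and the resulting thresholds in the two models (Theorems 5 and 6). All statement numbers and corrections below refer to the arXiv version. Their proof uses three limit theorems for order statistics and eleven lemmas, and analyzes each model separately. We know of no other proof.

The closest earlier work is by Tajer, Castro and Wang [2], who treat a variance model with a fixed number of reported sequences, also by extreme value theory. Search for a single rare sequence, with cost measured by the expected sample size, is studied in [3, 4].

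Several ingredients used here are known. The Bayes optimality of reporting the best-ranked sequences appears in [1, 2]. Counting threshold crossings is the usual way to analyze distilled sensing [5], sequential thresholding [6] and sequential halving [7]. Drawing all samples in advance is a standard device for bandit problems [8]. The curve $(1-\sqrt\varepsilon)^2$ is the detection boundary of the maximum test [9]. In a regression setting, Su [10] compares the largest null statistic with the $T$-th largest signal statistic, which produces the same kind of dependence on $T$ as found below.

### 1.2 Contributions

The main difficulty is that the sequences surviving a refinement are dependent and no longer have their original distributions. We never need their joint law, because of two observations.

1. A sequence whose samples all lie below a level that only $o(n)$ sequences ever reach cannot be discarded.
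2. No policy can beat an observer who sees every sample that the policy might have taken.

These give upper and lower bounds on the error in terms of the same binomial probability. The optimal schedule and both thresholds follow from this pair of bounds. The only tools are the inequalities of Markov and Chebyshev and elementary facts about the Gaussian and chi-squared distributions.

### 1.3 Summary of Results

Define

$$
r_n=\frac{(\mu_0-\mu_1)^2}{2\ln n},\qquad
\xi_n=\frac{\ln(A_0/A_1)}{\ln n},\qquad
\varepsilon_n=\frac{\ln (n\epsilon_n)}{\ln n},\qquad
\gamma_n=\varepsilon_n-\frac{\ln T_n}{\ln n}.
$$

We show that it is optimal to refine as early as possible and then to sample until the budget runs out. If this takes $\tau_n$ rounds, the thresholds for $r_n$ and $\xi_n$ are

$$
r_n^*=\frac{(1-\sqrt{\gamma_n})^2}{\tau_n},\qquad
\xi_n^*=\frac{2(1-\gamma_n)}{\tau_n}.\tag{1}
$$

For $T_n=n^{o(1)}$ this gives the necessary and sufficient conditions of [1], including failure on the boundary (Corollary 1).

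Three points in [1] are not correct as written. For each we prove the correct statement and give a counterexample to the original.

- The thresholds are stated with $\varepsilon_n$ in place of $\gamma_n$ for all $T_n=o(n\epsilon_n)$. This fails for polynomially growing $T_n$ (Section 5).
- Refinement is stated to be useless when a large enough fraction of sequences is retained. It can still help (Section 4.3).
- In an integer borderline case, the stated stopping time can exceed the budget by $O(T_n)$ samples (Section 4.3).

## 2 Problem Statement

### 2.1 Sampling Model

Put $Y^i_t=X^i_t-\mu_0$ in the mean model and $Y^i_t=(X^i_t)^2/A_0$ in the variance model. The *score* of sequence $i$ at time $t$ is

$$
\bar Y^i_t=\frac1t\sum_{u=1}^tY^i_u .
$$

In both models the likelihood ratio of $\mathsf H_0$ to $\mathsf H_1$ is a strictly increasing function of the score. Ranking by score is therefore the ranking used in [1]. Ties have probability zero.

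Fix $\alpha\in(0,1)$ and start with the active set $\mathcal L_1=\{1,\dots,n\}$. At time $t$, one sample is read from each sequence in $\mathcal L_t$, and one of three actions follows.

- **Detection.** Stop, set $\tau=t$, and report the $T_n$ active sequences with the smallest scores.
- **Observation.** Keep the active set unchanged.
- **Refinement.** Keep only the $\lfloor\alpha(|\mathcal L_t|-T_n)\rfloor+T_n$ active sequences with the smallest scores.

A *policy* chooses the actions, possibly using the data. A *schedule* is a policy whose actions are fixed in advance. An *error* occurs if some reported sequence is normal.

### 2.2 Optimal Sampling

Fix $S\ge1$ and an integer $K\ge0$. A policy is *feasible* if it always makes at most $K$ refinements and satisfies

$$
\sum_{t=1}^{\tau}|\mathcal L_t|\le Sn+e_n ,\tag{2}
$$

where $0\le e_n=o(n)$ is given. The choice $e_n=0$ is the exact budget. We allow a slack because the limiting calculation in [1] ignores terms of this order. (The problem display in [1] ends the sum at $\tau-1$, but its proofs and formulas count all $\tau$ rounds, as we do.)

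Let $\mathcal P_n(S,K)$ be the infimum of the error probability over feasible policies. We ask when $\mathcal P_n(S,K)\to0$, and which schedule achieves this.

## 3 Preliminaries

All samples are regarded as drawn in advance, so scores are defined for discarded sequences too. We write $\mathbb P_m$ for the law of one sequence under $\mathsf H_m$, and $\Phi,\varphi$ for the standard normal cdf and density. Set

$$
M_n=\frac{n\epsilon_n}{T_n}=n^{\gamma_n},\qquad\text{so that}\qquad M_n\to\infty\quad\text{and}\quad M_n\le n .
$$

**Active sets.** The size $\ell_k$ of the active set after $k$ refinements is deterministic and nonincreasing in $k$. By induction on $k$,

$$
\alpha^kn-k\le \ell_k\le\alpha^kn+T_n .\tag{3}
$$

In particular, $\ell_K\ge\alpha^Kn/2$ for large $n$.

**Binomial tails.** For $0<p\le1$,

$$
1-M_np\ \le\ \mathbb P\big(\mathrm{Bin}(n,\epsilon_np)<T_n\big)\ \le\ \frac{4}{M_np}.\tag{4}
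$$

Indeed, the mean is $\nu=M_npT_n$, so the left side is Markov's inequality. The right side is trivial unless $M_np\ge4$. In that case $T_n\le\nu/2$, and Chebyshev's inequality gives the bound $4/\nu$.

**Gaussian quantiles.** Let $v=\sqrt{2\ln N}$ with $N\to\infty$. The estimate $\Phi(-z)\sim\varphi(z)/z$ gives $\Phi(-v+(\ln v+h)/v)\sim e^h/(\sqrt{2\pi}\,N)$ for each fixed $h$. Hence, for fixed $c>0$,

$$
\Phi^{-1}(c/N)=-v+\frac{\ln v+\ln(c\sqrt{2\pi})+o(1)}{v}.\tag{5}
$$

**Chi-squared tails.** The density of $\chi^2_\tau/\tau$ is a constant multiple of $z^{\tau/2-1}e^{-\tau z/2}$. Its cdf $G$ therefore satisfies

$$
G(z)\asymp\min\{1,z^{\tau/2}\},\qquad z>0,\tag{6}
$$

where $\asymp$ means equality up to positive factors bounded in terms of $\tau$ alone.

**Definition 1 (Shortfall Probability).** Fix an integer $\tau\ge1$ and $\delta>0$. For $n>\delta$, define $q_n$ by $\mathbb P_0(\bar Y_\tau\le q_n)=\delta/n$, and set

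$$
\beta_n=\beta_n(\tau,\delta)=\mathbb P_1(\bar Y_\tau\le q_n),\qquad
B_n(\tau,\delta)=\mathbb P\big(\mathrm{Bin}(n,\epsilon_n\beta_n)<T_n\big).
$$

Thus $q_n$ is a level reached by about $\delta$ normal sequences on average, and $B_n$ is the probability that fewer than $T_n$ rare sequences reach it.

## 4 Optimal Sampling

The analysis of refinement uses two levels. The level $a_n$ separates rare from normal sequences at the end. The level $b_n$ protects a sequence from being discarded along the way.

**Definition 2 (Threshold Pair).** For fixed $\tau$ and $\delta$, the numbers $(a_n,b_n)$ form a *threshold pair* if

- (T1) $n\,\mathbb P_0(\bar Y_\tau\le a_n)\to\delta$;
- (T2) $\mathbb P_0(Y_1\le b_n)\to0$;
- (T3) $g_n:=\mathbb P_1\big(\bar Y_\tau\le a_n,\ \max_{t\le\tau}Y_t\le b_n\big)\ge\min\{\beta_n,\tfrac14\}$ for large $n$.

We first find such a pair in each model. The rest of the section is common to both.

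### 4.1 Gaussian Mean

A very low average of Gaussian samples almost always comes from samples that are all low. The rare exceptions are paid for by raising $q_n$ slightly.

**Lemma 1 (Mean Thresholds).** *In the mean model, $a_n=q_n+1/(\sqrt\tau\,\ln n)$ and $b_n=a_n/2$ form a threshold pair.*

*Proof.* See Appendix A. ∎

### 4.2 Gaussian Variance

**Lemma 2 (Variance Thresholds).** *In the variance model, $a_n=q_n$ and $b_n=\tau q_n$ form a threshold pair.*

*Proof.* (T1) holds by definition, and (T2) holds because $q_n\to0$. Since the $Y_t$ are nonnegative, $\bar Y_\tau\le q_n$ forces $\max_{t\le\tau}Y_t\le\tau q_n$. Hence $g_n=\beta_n$. ∎

### 4.3 Optimal Stopping Time

In the next two lemmas $\tau$ and $\delta$ are fixed, and the $o(1)$ terms do not depend on the schedule or rule.

**Lemma 3 (Refinement Performance).** *A schedule that stops at time $\tau$ and makes at most $K$ refinements has error probability at most $\delta+B_n(\tau,\delta)+o(1)$.*

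*Proof.* See Appendix B. ∎

**Lemma 4 (Detection Performance).** *A rule that reports $T_n$ sequences using only the first $\tau$ samples of each sequence has error probability at least $(1-e^{-\delta})B_n(\tau,\delta)-o(1)$.*

*Proof.* See Appendix C. ∎

It remains to find how many rounds the budget can buy. Define

$$
\tau_n=\max\Big\{\tau:\ \sum_{t=1}^{\tau}\ell_{\min\{t-1,K\}}\le Sn+e_n\Big\},
$$

$$
\sigma=S\alpha^{-K}+\frac{1-\alpha^{-K}}{1-\alpha},\qquad s(K)=\lfloor\sigma\rfloor .
$$

The *front-loaded schedule* refines at times $1,\dots,\min\{K,\tau_n-1\}$, then observes, and stops at time $\tau_n$.

**Lemma 5 (Longest Horizon).** *The sequence $\tau_n$ is bounded, every feasible policy stops by time $\tau_n$, and the front-loaded schedule is feasible. If $\alpha\le1-1/S$, then for large $n$*

$$
\tau_n=K+s(K).\tag{7}
$$

*The only exception is when $\sigma$ is an integer and $e_n<(K+\sigma)T_n$, in which case $\tau_n$ may be smaller by one.*

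*Proof.* See Appendix D. ∎

**Theorem 1 (Stopping Time).** *In either model, the following are equivalent:*

- *(a) $\mathcal P_n(S,K)\to0$;*
- *(b) $B_n(\tau_n,\delta)\to0$ for every $\delta>0$;*
- *(c) the error probability $\mathsf P_n^*$ of the front-loaded schedule tends to zero.*

*Proof.* By Lemma 5, a feasible policy reads at most $\tau_n$ samples of each sequence, and $\tau_n$ takes finitely many values. Lemmas 3 and 4 therefore give, for every fixed $\delta>0$,

$$
(1-e^{-\delta})B_n(\tau_n,\delta)-o(1)\ \le\ \mathcal P_n(S,K)\ \le\ \mathsf P_n^*\ \le\ \delta+B_n(\tau_n,\delta)+o(1).\tag{8}
$$

The first inequality shows that (a) implies (b). The last shows that (b) implies (c), on letting $n\to\infty$ and then $\delta\to0$. The middle one shows that (c) implies (a). ∎

For $\alpha\le1-1/S$ this is the optimality statement of [1, Theorem 4]: refine $K$ times and stop at time $K+s(K)$. It holds for arbitrary sequences of means and variances and for every $T_n=o(n\epsilon_n)$. The same proof applies to any feasible schedule that stops at time $\tau_n$.

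For $\alpha>1-1/S$, [1] recommends no refinement. That choice is optimal whenever $\tau_n=\lfloor S\rfloor$, but not in general. Take $S=2$, $\alpha=0.6$ and $K=2$. Three rounds cost $1.96\,n+o(n)$ samples, so $\tau_n=3$. With $T_n=1$, $\varepsilon_n=1/2$ and $\xi_n=0.4$, Theorem 3 below shows that the error tends to $0$ with refinement and to $1$ without it.

The exception in Lemma 5 also occurs. For $S=2$, $\alpha=1/2$, $K=1$ and $T_n\ge2$, formula (7) gives three rounds. These cost at least $2n+T_n-1$ samples, which violates (2) when $e_n=0$.

## 5 Adaptation Gains

Put $\lambda_n(\delta)=M_n\beta_n(\tau_n,\delta)$. Inserting (4) into (8) gives

$$
(1-e^{-\delta})\big(1-\lambda_n(\delta)\big)-o(1)\ \le\ \mathcal P_n(S,K)\ \le\ \delta+\frac4{\lambda_n(\delta)}+o(1).\tag{9}
$$

Hence the error tends to $0$ if $\lambda_n(\delta)\to\infty$ for every $\delta$. It tends to $1$ if $\lambda_n(\delta)\to0$ for every $\delta$. It stays away from $0$ along any subsequence on which $\lambda_n(\delta)\le1/2$ for one fixed $\delta$. To locate the thresholds (1), it remains only to evaluate $\lambda_n$.

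**Theorem 2 (Mean Scaling).** *In the mean model:*

1. *If $\liminf(r_n-r_n^*)>0$, then $\mathcal P_n(S,K)\to0$.*
2. *If $\mathcal P_n(S,K)\to0$, then $r_n>r_n^*$ for all large $n$.*
3. *If $\limsup(r_n-r_n^*)<0$, then $\mathcal P_n(S,K)\to1$.*

*Proof.* Let $x=\sqrt{2\ln M_n}$ and $y=\sqrt{2\ln n}$, so that $x\le y$ and $x\to\infty$. Since $y\sqrt{\tau_nr_n^*}=y-x$, we have

$$
\Phi^{-1}(\beta_n)=\Phi^{-1}(\delta/n)+\sqrt{\tau_n}(\mu_0-\mu_1)=\Phi^{-1}(\delta/n)+y-x+D_n,
$$

where $D_n=y\sqrt{\tau_n}\,(\sqrt{r_n}-\sqrt{r_n^*})$. For fixed $c>0$, the difference $\lambda_n(\delta)-c$ has the sign of $\Phi^{-1}(\beta_n)-\Phi^{-1}(c/M_n)$. By (5), the latter equals

$$
D_n+\frac{\ln y+\ln(\delta\sqrt{2\pi})+o(1)}{y}-\frac{\ln x+\ln(c\sqrt{2\pi})+o(1)}{x}.\tag{10}
$$

Both fractions tend to zero. Since $r_n^*\le1$, we have $D_n\to+\infty$ in case 1 and $D_n\to-\infty$ in case 3. As $c$ is arbitrary, $\lambda_n(\delta)$ tends to $\infty$ and to $0$, respectively. Statements 1 and 3 now follow from (9).

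For statement 2, suppose that $r_n\le r_n^*$, that is $D_n\le0$, along a subsequence. Take $\delta=1/3$ and $c=1/2$, so that $\delta\sqrt{2\pi}<1<c\sqrt{2\pi}$. Since $(\ln y)/y\le(\ln x)/x$ for $y\ge x\ge e$, expression (10) is eventually negative on the subsequence. There $\lambda_n(1/3)<1/2$, and (9) keeps the error away from zero. ∎

**Theorem 3 (Variance Scaling).** *In the variance model, $\mathcal P_n(S,K)\to0$ if and only if $(\xi_n-\xi_n^*)\ln n\to+\infty$. If this quantity tends to $-\infty$, then $\mathcal P_n(S,K)\to1$.*

*Proof.* Here $G(q_n)=\delta/n$ and $\beta_n=G(q_nA_0/A_1)$. Applying (6) to both gives, for large $n$,

$$
\lambda_n(\delta)\asymp\min\{M_n,\ \delta\,\Theta_n\},\qquad
\Theta_n=\Big(\frac{A_0}{A_1}\Big)^{\tau_n/2}\frac{M_n}{n}=n^{\tau_n(\xi_n-\xi_n^*)/2},
$$

with constants independent of $\delta$. If $\Theta_n$ tends to $\infty$ or to $0$, so does $\lambda_n(\delta)$ for every $\delta$. If $\Theta_n$ is bounded along a subsequence, a small fixed $\delta$ gives $\lambda_n(\delta)\le1/2$ there eventually. Each claim follows from (9). ∎

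The two theorems contain Theorems 5 and 6 of [1] in the following form.

**Corollary 1 (Original Thresholds).** *Let $\alpha\le1-1/S$, with $\tau_n$ given by (7). In the respective models, consider the conditions*

$$
r_n>\frac{(1-\sqrt{\varepsilon_n})^2}{K+s(K)},\qquad
\xi_n>\frac{2(1-\varepsilon_n)}{K+s(K)}.\tag{11}
$$

*If $\mathcal P_n(S,K)\to0$, then (11) holds for all large $n$. Conversely, if $T_n=n^{o(1)}$ and (11) holds with a margin bounded away from zero, then $\mathcal P_n(S,K)\to0$. In particular, for constant exponents and $T_n=n^{o(1)}$, condition (11) is necessary and sufficient.*

*Proof.* Both thresholds in (1) are decreasing, uniformly continuous functions of $\gamma_n\in[0,1]$. We always have $\gamma_n\le\varepsilon_n\le1$, and $\varepsilon_n-\gamma_n\to0$ when $T_n=n^{o(1)}$. Apply Theorems 2 and 3. ∎

Neither proviso in the converse can simply be dropped. The choice $T_n=1$ and $\xi_n=\xi_n^*+1/\ln n$ satisfies (11) but fails by Theorem 3.

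For the proviso on $T_n$, take $\varepsilon_n=1/2$ and $T_n=\lceil\sqrt{n\epsilon_n}\,\rceil$, which is the size of $T_n$ used in the numerical comparison of [1]. Then $\gamma_n\to1/4$. Writing $\tau=K+s(K)$, the true thresholds tend to $0.25/\tau$ and $1.5/\tau$, while (11) gives about $0.086/\tau$ and $1/\tau$. The values $r_n=0.2/\tau$ and $\xi_n=1.2/\tau$ thus satisfy (11), yet the error probability tends to one.

**Corollary 2 (Scaling Gain).** *In both models, allowing $K$ refinements divides the threshold by $\tau_n/\lfloor S\rfloor$ for large $n$.*

*Proof.* The thresholds (1) are inversely proportional to $\tau_n$, and for $K=0$ the budget buys $\lfloor S\rfloor$ rounds. ∎

## 6 Conclusion

Refinement saves samples while sparing the sequences that matter for the final decision. Whether the search succeeds therefore depends on the schedule only through its number of rounds, and is decided by one binomial probability. This gives the optimal schedule and both Gaussian thresholds for every $T_n=o(n\epsilon_n)$.

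## Appendix A. Proof of Lemma 1

Let $z=\sqrt\tau\,q_n=\Phi^{-1}(\delta/n)\sim-\sqrt{2\ln n}$ and $d=1/\ln n$, so that $\sqrt\tau\,a_n=z+d$. Since $zd\to0$, the estimate $\Phi(z)\sim\varphi(z)/|z|$ gives $\Phi(z+d)\sim\Phi(z)$, which is (T1). Since $b_n\to-\infty$, (T2) holds.

Under $\mathbb P_1$, the residuals $Y_t-\bar Y_\tau$ are centered Gaussian variables of variance less than one, jointly independent of $\bar Y_\tau$. The probability that some residual exceeds $|a_n|/2$ is at most

$$
\eta=\tau e^{-a_n^2/8}=n^{-1/(4\tau)+o(1)}=o(d).
$$

If none does and $\bar Y_\tau\le a_n$, then every $Y_t$ is at most $a_n/2=b_n$. With $w=z+\sqrt\tau(\mu_0-\mu_1)$, we therefore have

$$
\beta_n=\Phi(w),\qquad g_n\ge(1-\eta)\,\Phi(w+d).
$$

If $w+d\ge0$, then $g_n\ge(1-\eta)/2\ge1/4$ for large $n$. Otherwise $\varphi$ increases on $[w,w+d]$, and

$$
\Phi(w)=\int_0^\infty\varphi(w-u)\,du\le\varphi(w)\int_0^\infty e^{-u^2/2}\,du\le2\varphi(w).
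$$

Hence $g_n\ge(1-\eta)(1+d/2)\,\Phi(w)\ge\beta_n$ for large $n$. This proves (T3).

## Appendix B. Proof of Lemma 3

Take a threshold pair from Lemma 1 or 2. Call sequence $i$

- *marked* if $Y^i_t\le b_n$ for some $t\le\tau$;
- *good* if it is rare, $\bar Y^i_\tau\le a_n$, and $Y^i_t\le b_n$ for all $t\le\tau$.

Consider the following three events.

1. *At most $\ell_K$ sequences are marked.* By (T2), the expected number of marked sequences is at most $n\epsilon_n+n\tau\,\mathbb P_0(Y_1\le b_n)=o(n)$. By Markov's inequality and (3), this event fails with probability $o(1)$.
2. *No normal sequence has $\bar Y^i_\tau\le a_n$.* By (T1) and a union bound, this fails with probability at most $\delta+o(1)$.
3. *At least $T_n$ sequences are good.* Their number is $\mathrm{Bin}(n,\epsilon_ng_n)$. By (T3) and (4), this fails with probability at most $\max\{B_n(\tau,\delta),\,16/M_n\}$.

Suppose all three occur. At every time $t\le\tau$, a good sequence has score at most $b_n$, while an unmarked sequence has score above $b_n$. A good sequence is itself marked, so it always ranks among the $\ell_K$ smallest scores. Each refinement keeps at least $\ell_K$ sequences, so no good sequence is discarded.

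At time $\tau$, at least $T_n$ active sequences thus have score at most $a_n$, and so every reported sequence does too. By the second event, all reported sequences are rare. Adding the three failure probabilities proves the lemma.

## Appendix C. Proof of Lemma 4

Reveal the first $\tau$ samples of all $n$ sequences. Given these, the hypotheses of the sequences are independent, and the posterior probability that sequence $i$ is rare is a decreasing function of $\bar Y^i_\tau$. The probability that a set of $T_n$ sequences is entirely rare is the product of its posteriors. It is largest for the $T_n$ smallest scores, so it suffices to bound the error of the rule that reports those.

Let $N_0$ and $N_1$ count the normal and the rare sequences with $\bar Y^i_\tau\le q_n$. If $N_1<T_n$ and $N_0\ge1$, some normal sequence is outranked by fewer than $T_n$ rare ones, and the rule errs.

By Definition 1, $\mathbb P(N_1<T_n)=B_n(\tau,\delta)$. Given $N_1=k<T_n$, each of the other $n-k$ sequences is counted in $N_0$ independently, with probability at least $(1-\epsilon_n)\delta/n$. Therefore

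$$
\mathbb P(N_0\ge1\mid N_1=k)\ \ge\ 1-\exp\{-\delta(1-\epsilon_n)(1-T_n/n)\}=1-e^{-\delta}-o(1),
$$

uniformly in $k<T_n$. Multiplying by $B_n(\tau,\delta)$ proves the lemma.

## Appendix D. Proof of Lemma 5

At most $\min\{t-1,K\}$ refinements precede round $t$. Hence $|\mathcal L_t|\ge\ell_{\min\{t-1,K\}}$ for every feasible policy, with equality for the front-loaded schedule. This shows that no feasible policy runs past $\tau_n$ and that the front-loaded schedule is feasible. Since every round costs at least $\alpha^Kn/2$ samples for large $n$, the sequence $\tau_n$ is bounded.

Now let $\alpha\le1-1/S$. Then

$$
\sigma=\frac1{1-\alpha}+\alpha^{-K}\Big(S-\frac1{1-\alpha}\Big)>1 .
$$

By (3), for a fixed integer $j\ge0$ the cost of $K+j$ front-loaded rounds is

$$
n\Big(\frac{1-\alpha^K}{1-\alpha}+j\alpha^K\Big)+R=Sn+(j-\sigma)\alpha^Kn+R,
$$

where $-K(K+j)\le R\le(K+j)T_n=o(n)$. For large $n$, this cost satisfies (2) if $j<\sigma$ and violates it if $j>\sigma$. If $j=\sigma$, it satisfies (2) whenever $e_n\ge(K+\sigma)T_n$. This proves (7) and its stated exception.
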